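\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\els}{\Gamma\text{-}\limsup\nolimits_n}
\newcommand{\eli}{\Gamma\text{-}\liminf\nolimits_n}
\newcommand{\elim}{\Gamma\text{-}\lim\nolimits_n}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Convergence of Slopes]{Duality for the Convergence of Slopes of Convex Functions}
\author{Claude}
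\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daniilidis, Salas and Tapia-Garc\'ia proved that, in finite dimension, the subdifferentials in Attouch's theorem can be replaced by slopes, and asked whether this remains true in Hilbert, reflexive or general Banach spaces. We answer their question. The statement fails in every infinite-dimensional Banach space, and what is missing is information on the Fenchel conjugates. In any Banach space, slice convergence (Mosco convergence, if the space is reflexive) is equivalent, after normalization, to the $\Gamma$-convergence of the slopes of the functions and of their conjugates. We also show that a single slope suffices for Attouch--Wets convergence in any Banach space, which contains the finite-dimensional theorem. In reflexive spaces, Mosco convergence of the slopes is sufficient but not necessary for normalized Mosco convergence of the functions. As an application, we characterize the Mosco convergence of convex integral functionals on $L^p$ spaces.
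\end{abstract}

\maketitle

\section{Introduction}

A sequence of convex functions can be observed through its values or through its first-order information, and one wants to know when the two lead to the same limit. The model result is due to Attouch \cite{Att77}. In a reflexive Banach space, proper lower semicontinuous convex functions $f_n$ converge to $f$ in the sense of Mosco \cite{Mos69} exactly when the graphs of $\partial f_n$ converge to that of $\partial f$ and there are $(a,a^*)\in\partial f$ and $(a_n,a_n^*)\in\partial f_n$ with
\begin{equation}\label{NC}
a_n\to a,\qquad a_n^*\to a^*,\qquad f_n(a_n)\to f(a).
\end{equation}
Beyond reflexivity there is one such theorem for each notion of convergence. Slice convergence was treated by Attouch and Beer \cite{AB93} and by Combari and Thibault \cite{CT98}, and Attouch--Wets convergence in \cite{ANT90,Pen93,BT94}. Weak$^*$ convergence of subgradients was studied by Zagrodny \cite{Zag05}. Correa, P\'erez-Aros and Santander \cite{CPS25} recently related it to $\Gamma$-convergence in weakly compactly generated spaces, by means of a duality theorem for $\Gamma$-limits.

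A second line of work shows that much less than the subdifferential identifies a convex function. If $f$ is bounded below, the scalar function $s_f(x)=\dist(0,\partial f(x))$, called its \emph{slope}, determines $f$ up to an additive constant. This was found for smooth functions on Hilbert spaces by Boulmezaoud, Cieutat and Daniilidis \cite{BCD18}. It was extended to nonsmooth functions by P\'erez-Aros, Salas and Vilches \cite{PSV21}, and to Banach spaces by Thibault and Zagrodny \cite{TZ23}; see also \cite{DLS24}. Daniilidis and Drusvyatskiy \cite{DD23} proved, in Hilbert spaces, that the determination is stable under uniformly small errors in the slope. The two lines meet in the following result of Daniilidis, Salas and Tapia-Garc\'ia \cite{DST24}.

\begin{theorem}\label{T:finite}
Let $f,f_n$ be proper lower semicontinuous convex functions on $\R^d$ with $\inf f>-\infty$. The following are equivalent:
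\begin{enumerate}[label=(\alph*)]
\item $f=\elim f_n$.
\item $s_f=\elim s_{f_n}$, and \eqref{NC} holds for some $(a,a^*)\in\partial f$ and $(a_n,a_n^*)\in\partial f_n$.
\item $s_f=\elim s_{f_n}$, and
\begin{equation}\label{INF}
\inf\,(\eli f_n)=\inf f=\inf\,(\els f_n).
\end{equation}
\end{enumerate}
\end{theorem}

The proof in \cite{DST24} depends on local compactness, although Attouch's theorem and the determination theorem do not. Its authors ask whether Theorem~\ref{T:finite} holds in Hilbert spaces, in reflexive spaces, or in all Banach spaces. To our knowledge, the question has remained open.

\section{The contribution}

Read literally, the question has a negative answer, for an elementary reason: the equivalence fails in both directions in every infinite-dimensional Banach space (Example~\ref{E:fail}). The real problem is to find what replaces it, since the convergences that coincide in $\R^d$ are different in infinite dimension. We treat the four standard ones.

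For slice convergence, we obtain an exact characterization in every Banach space by adding the slopes of the conjugates (Theorem~\ref{T:dual}). In reflexive spaces this characterizes Mosco convergence. For Attouch--Wets convergence, Theorem~\ref{T:finite} holds with a single slope in every Banach space (Theorem~\ref{T:AW}). In reflexive spaces, Mosco convergence of the slopes implies that of the functions up to constants, but not conversely (Theorem~\ref{T:Mosco}). For $\Gamma$-convergence of locally equibounded functions on a separable space, a single slope suffices once it is measured in a dual norm that is weak$^*$ continuous on bounded sets (Theorem~\ref{T:K}).

The guiding idea comes from \cite{CPS25}. There, a lower $\Gamma$-bound for the functions is exchanged for recovery sequences of their conjugates. These are constructed by truncating the functions to compact convex sets, which turns the conjugates into inf-convolutions, and by removing the truncation only after the limit in $n$. In our problem, slopes give upper $\Gamma$-bounds in any Banach space, and it is the lower bound that is lost with compactness. We recover it as an upper bound for the conjugates. Truncation to balls gives the converse implication, and truncation to a compact set gives Theorem~\ref{T:K}. We do not need the separable reduction of \cite{CPS25}.

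The upper bounds come from descent sequences built with Ekeland's principle, a device used for determination in \cite{TZ23,DLS24}. The new point is Lemma~\ref{L:chain}. It provides a finite descent chain whose number of steps, slope levels and radius are fixed in advance, independently of the function and of the space. One can therefore pass to the limit along such chains without compactness.

\section{Outline of the Manuscript}

Section~\ref{S:prelim} fixes notation. Section~\ref{S:main} states the results and gives the counterexamples, and Section~\ref{S:appl} applies them to integral functionals. The proofs occupy the rest of the paper. Section~\ref{S:aux} recalls standard tools, and Section~\ref{S:chain} contains the estimate on which all four theorems rest. They are proved in Sections~\ref{S:pdual}--\ref{S:pK}.

\section{Mathematical Preliminaries}\label{S:prelim}

\subsection{Notation and basic definitions}

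Throughout, $X$ is a real Banach space. We write $\B(x,\rho)$ for the closed ball with center $x$ and radius $\rho$, and $\B_\rho:=\B(0,\rho)$. The symbols $\to$ and $\rightharpoonup$ denote norm and weak convergence. The set of proper lower semicontinuous convex functions $X\to\R\cup\{\infty\}$ is $\Gamma_0(X)$. Its members are bounded below on bounded sets. The conjugate of $f\in\Gamma_0(X)$ is $f^*\in\Gamma_0(X^*)$, and $\partial f$ is identified with its graph. We write $\delta_C$ for the indicator function of a set $C$ and $\square$ for inf-convolution.

The slope of $f\in\Gamma_0(X)$ is
\[
s_f(x):=\min\{\|x^*\|:x^*\in\partial f(x)\},\qquad \min\emptyset:=\infty .
\]
By the sum rule, for $r\ge0$ we have $s_f(x)\le r$ if and only if
\begin{equation}\label{slope}
f(x)\le f(y)+r\|x-y\|\qquad\text{for all }y\in X .
\end{equation}
By convexity, if $f(x)<\infty$ it is enough to check \eqref{slope} for $y$ near $x$. The slope $s_{f^*}$ is taken in the Banach space $X^*$, so $\partial f^*$ has values in $X^{**}$. Note that $(x,x^*)\in\partial f$ implies $s_{f^*}(x^*)\le\|x\|$.

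\subsection{Limits of sequences of functions}

Let $\varphi,\varphi_n\colon X\to\R\cup\{\infty\}$ be functions, not necessarily convex. The lower and upper $\Gamma$-limits always refer to the norm topology:
\begin{align*}
\eli\varphi_n(x)&:=\min\{\liminf\nolimits_n\varphi_n(x_n):x_n\to x\},\\
\els\varphi_n(x)&:=\min\{\limsup\nolimits_n\varphi_n(x_n):x_n\to x\}.
\end{align*}
Both are lower semicontinuous, and
\begin{equation}\label{balls}
\els\varphi_n(x)=\sup_{\eps>0}\,\limsup_n\,\inf_{\B(x,\eps)}\varphi_n ;
\end{equation}
see \cite{DM93}. If both limits equal $\varphi$, we write $\varphi=\elim\varphi_n$. Every subsequence then has the same $\Gamma$-limit. We use three stronger notions.

The sequence \emph{Mosco converges} to $\varphi$ if $\els\varphi_n\le\varphi$, and $\varphi(x)\le\liminf_n\varphi_n(x_n)$ whenever $x_n\rightharpoonup x$.

For $f,f_n\in\Gamma_0(X)$, we say that $f_n$ \emph{slice converges} to $f$ if $f=\elim f_n$ and $f^*=\elim f_n^*$. By \cite{AB93}, this is convergence in the slice topology. In reflexive spaces it is Mosco convergence \cite{Mos71,AB93}.

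Write $\psi\preceq_{\delta,\rho}\varphi$ if, whenever $x\in\B_\rho$, $|t|\le\rho$ and $\varphi(x)\le t$, there is $x'\in\B(x,\delta)$ with $\psi(x')\le t+\delta$. The sequence $\varphi_n$ \emph{Attouch--Wets converges} to $\varphi$ \cite{AW91} if, for all $\delta,\rho>0$, both $\varphi_n\preceq_{\delta,\rho}\varphi$ and $\varphi\preceq_{\delta,\rho}\varphi_n$ hold for large $n$. This convergence is preserved by adding a continuous linear functional. For proper lower semicontinuous functions it implies $\Gamma$-convergence, and in finite dimension the two coincide \cite[Chapter~7]{RW98}.

\section{Limits of convex functions and slopes}\label{S:main}

We begin with the literal form of the question.

\begin{example}\label{E:fail}
Let $X$ be infinite-dimensional. Take a unit vector $e$ and a sequence of unit vectors $e_n$ with no convergent subsequence. Let $S_n$ be the segment joining $0$ to $e+e_n/2$, and put
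\[
f_n:=\dist(\cdot,S_n),\qquad f:=\|\cdot\| .
\]
The slope of $f_n$ is $0$ on $S_n$ and $1$ elsewhere. If $x_n\to x\ne0$, then $x_n\notin S_n$ for large $n$, since otherwise $(e_n)$ would have a convergent subsequence. Hence $s_f=\elim s_{f_n}$. Condition \eqref{NC} holds with all points equal to $0$, and \eqref{INF} holds too. However, $f_n(e)\le1/2<f(e)$. Thus $f_n$ converges to $f$ in none of the four senses above.

Conversely, the Josefson--Nissenzweig theorem \cite[Chapter~XII]{Die84} gives a weak$^*$ null sequence of norm-one functionals. They $\Gamma$-converge to $0$, while their slopes are identically $1$.
\end{example}

Our first main result says that the slopes of the conjugates supply exactly the missing information.

\begin{theorem}\label{T:dual}
Let $X$ be a Banach space, and let $f,f_n\in\Gamma_0(X)$ with $\inf f>-\infty$ and $f(0)<\infty$. Consider the normalization
\begin{equation}\label{N2}
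\inf\,(\els f_n)\le\inf f,\qquad \inf\,(\els f_n^*)\le\inf f^* .
\end{equation}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $f_n$ slice converges to $f$.
\item $s_f=\elim s_{f_n}$, $s_{f^*}=\elim s_{f_n^*}$, and \eqref{N2} holds.
\item $\els s_{f_n}\le s_f$, $\els s_{f_n^*}\le s_{f^*}$, and \eqref{N2} holds.
\end{enumerate}
\end{theorem}

The two assumptions on $f$ disappear if the slopes are centered at a point of $\partial f$. We obtain Attouch's theorem with two scalar functions in place of the graph.

\begin{corollary}\label{C:centered}
Let $X$ be a Banach space, let $f,f_n\in\Gamma_0(X)$, and fix $(a,a^*)\in\partial f$. Then $f_n$ slice converges to $f$ if and only if \eqref{NC} holds for some $(a_n,a_n^*)\in\partial f_n$ and
\begin{align*}
\dist(a^*,\partial f(\cdot))&=\elim\dist(a^*,\partial f_n(\cdot)),\\
\dist(a,\partial f^*(\cdot))&=\elim\dist(a,\partial f_n^*(\cdot)).
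\end{align*}
\end{corollary}

When the convergence is uniform on bounded sets, the conjugates are not needed. In finite dimension, the next result is Theorem~\ref{T:finite}.

\begin{theorem}\label{T:AW}
Let $X$ be a Banach space, and let $f,f_n\in\Gamma_0(X)$ with $\inf f>-\infty$. Then $s_{f_n}$ Attouch--Wets converges to $s_f$ if and only if there are $c_n\in\R$ such that $f_n-c_n$ Attouch--Wets converges to $f$. Moreover, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $f_n$ Attouch--Wets converges to $f$.
\item $s_{f_n}$ Attouch--Wets converges to $s_f$, and \eqref{NC} holds for some $(a,a^*)\in\partial f$ and $(a_n,a_n^*)\in\partial f_n$.
\item $s_{f_n}$ Attouch--Wets converges to $s_f$, and \eqref{INF} holds.
\end{enumerate}
\end{theorem}

In a reflexive space, one may also read the question with Mosco convergence on both sides. Exactly one implication then survives.

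\begin{theorem}\label{T:Mosco}
Let $X$ be reflexive, and let $f,f_n\in\Gamma_0(X)$ with $\inf f>-\infty$. If $s_{f_n}$ Mosco converges to $s_f$, then there are $c_n\in\R$ such that $f_n-c_n$ Mosco converges to $f$.
\end{theorem}

\begin{example}
On the Hilbert space $\R\times\ell_2$, let $f(t,y):=\max\{2t,\|y\|\}$, and let $(e_n)$ be the canonical basis of $\ell_2$. Then $s_f(1,0)=2$ and $s_f(1,3e_n)=1$, although $(1,3e_n)\rightharpoonup(1,0)$. So the converse of Theorem~\ref{T:Mosco} fails for the constant sequence $f_n=f$.
\end{example}

Finally, we return to $\Gamma$-convergence. By \cite{CPS25}, it corresponds to weak$^*$ convergence of subgradients, which the dual norm does not respect. This suggests changing the norm. For a compact convex symmetric set $K\subset X$ and a continuous convex function $f$, put
\[
s_f^K(x):=\min_{x^*\in\partial f(x)}\,\max_{k\in K}\,\inner{x^*}{k}.
\]
A sequence $(f_n)$ is \emph{locally equibounded} if $\sup_n|f_n|$ is bounded near each point.

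\begin{theorem}\label{T:K}
Let $X$ be separable, and let $K\subset X$ be a compact convex symmetric set with dense linear span. Let $f,f_n\colon X\to\R$ be continuous and convex, with $\inf f>-\infty$ and $(f_n)$ locally equibounded. Then $s_f^K=\elim s_{f_n}^K$ if and only if $f=\elim(f_n-c_n)$ for some $c_n\in\R$.
\end{theorem}

\section{Application to convex integral functionals}\label{S:appl}

Let $(T,\mathcal A,\mu)$ be a complete $\sigma$-finite measure space, let $1<p<\infty$, and let $q$ be the conjugate exponent. Consider a normal convex integrand $\varphi\colon T\times\R^d\to[0,\infty]$ with $\varphi(t,0)=0$, and write $\varphi_t:=\varphi(t,\cdot)$. By \cite[Theorem~2]{Roc68}, the functionals
\[
I_\varphi(u):=\int_T\varphi_t(u(t))\,d\mu,\qquad I_{\varphi^*}(v):=\int_T\varphi_t^*(v(t))\,d\mu
\]
on $L^p(\mu;\R^d)$ and $L^q(\mu;\R^d)$ are conjugate to each other. Hence $v\in\partial I_\varphi(u)$ if and only if $v(t)\in\partial\varphi_t(u(t))$ almost everywhere. The element of least Euclidean norm of this set depends measurably on $t$ \cite[Chapter~14]{RW98}. Therefore $s_{I_\varphi}^{\,q}=J_\varphi$ and $s_{I_{\varphi^*}}^{\,p}=H_\varphi$, where
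\[
J_\varphi(u):=\int_T s_{\varphi_t}(u(t))^q\,d\mu,\qquad H_\varphi(v):=\int_T s_{\varphi_t^*}(v(t))^p\,d\mu .
\]
Corollary~\ref{C:centered}, with $(a,a^*)=(0,0)$, gives the following criterion.

\begin{corollary}
For integrands $\varphi,\varphi_n$ as above, $I_{\varphi_n}$ Mosco converges to $I_\varphi$ if and only if $J_\varphi=\elim J_{\varphi_n}$ in $L^p$ and $H_\varphi=\elim H_{\varphi_n}$ in $L^q$.
\end{corollary}

The second condition cannot be dropped, even for uniformly elliptic quadratic forms on a Hilbert space.

\begin{example}
Let $T=(0,1)$, $p=2$ and $d=1$. Let $b$ be the $1$-periodic function equal to $1/5$ on $[0,1/2)$ and to $7/5$ on $[1/2,1)$. Put $\varphi_n(t,x):=b(nt)x^2/2$ and $\varphi(t,x):=x^2/2$. The means of $b^2$, $b$ and $b^{-2}$ are $1$, $4/5$ and $625/49$. Consequently
\[
\elim J_{\varphi_n}=J_\varphi,\qquad \elim I_{\varphi_n}=\tfrac45I_\varphi,\qquad \elim H_{\varphi_n}=\tfrac{625}{49}H_\varphi .
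\]
The primal slopes point to the wrong limit, and the dual slopes detect this.
\end{example}

\section{Some Preliminary Results}\label{S:aux}

The first lemma is Ekeland's principle \cite{Eke74}, in the two forms we use.

\begin{lemma}\label{L:Ek}
Let $h\in\Gamma_0(X)$ and $x\in\dom h$.
\begin{enumerate}[label=(\roman*)]
\item If $D$ is a closed ball containing $x$ and $r>0$, there is $\bar x\in D$ with
\[
h(\bar x)+r\|\bar x-x\|\le h(x),\qquad h(\bar x)\le h(y)+r\|y-\bar x\|\quad(y\in D).
\]
If $\bar x$ is interior to $D$, then $s_h(\bar x)\le r$.
\item If $M>0$, $0<\eta<1$ and $h\ge h(x)-M$ on $\B(x,1)$, there is $\bar x\in\B(x,\eta)$ with $h(\bar x)\le h(x)$ and $s_h(\bar x)\le M/\eta$.
\end{enumerate}
\end{lemma}

Part (ii) is part (i) with $D=\B(x,1)$ and $r=M/\eta$. Next we recall the Br{\o}ndsted--Rockafellar theorem \cite{BR65}.

\begin{lemma}\label{L:BR}
If $h\in\Gamma_0(X)$ and $h(x)+h^*(x^*)-\inner{x^*}{x}\le\eps^2$, where $\eps\ge0$, there is $(u,u^*)\in\partial h$ with $\|u-x\|\le\eps$ and $\|u^*-x^*\|\le\eps$.
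\end{lemma}

The slope of a conjugate is related to truncation as follows.

\begin{lemma}\label{L:trunc}
Let $h\in\Gamma_0(X)$ with $h(0)<\infty$, and let $r>0$. If $s_{h^*}(x^*)\le r$, then
\[
h^*(x^*)=\sup_{x\in\B_r}\{\inner{x^*}{x}-h(x)\}.
\]
\end{lemma}

\begin{proof}
The function $\delta_{\B_r}$ is continuous at $0\in\dom h$. Hence $(h+\delta_{\B_r})^*=h^*\,\square\,r\|\cdot\|$ by \cite[Theorem~3]{Roc66}. By \eqref{slope}, the right-hand side equals $h^*(x^*)$ at $x^*$.
\end{proof}

Lastly, sequences with bounded slopes are recovery sequences.

\begin{lemma}\label{L:rec}
Let $f,f_n\in\Gamma_0(X)$ with $f=\elim f_n$. If $x_n\to x$ and $\limsup_n s_{f_n}(x_n)<\infty$, then $f_n(x_n)\to f(x)$.
\end{lemma}

\begin{proof}
Take $y_n\to x$ with $f_n(y_n)\to f(x)$. By \eqref{slope}, $f_n(x_n)\le f_n(y_n)+o(1)$. The other inequality is part of $\Gamma$-convergence.
\end{proof}

\section{Descent chains}\label{S:chain}

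Given numbers $r_0>\dots>r_N>0$, define the \emph{cost} of a chain $x_0,\dots,x_N$ with endpoint $y$ by
\[
C(x_0,\dots,x_N;y):=\sum_{i=1}^N r_{i-1}\|x_i-x_{i-1}\|+r_N\|x_N-y\| .
\]
Adding the inequalities \eqref{slope}, we see that for every $g\in\Gamma_0(X)$,
\begin{equation}\label{cost}
s_g(x_i)\le r_i\quad(0\le i\le N)\quad\Longrightarrow\quad g(x_0)\le g(y)+C(x_0,\dots,x_N;y).
\end{equation}
The next lemma shows that this bound is almost attained by chains of a size fixed in advance.

\begin{lemma}\label{L:chain}
Let $1\le\rho\le\Lambda$ and $0<\eps\le1$. There are numbers $\rho=r_0>\dots>r_N>0$, $L\ge\Lambda$ and $\delta>0$, depending only on $(\rho,\Lambda,\eps)$, with the following property. Suppose that $h\in\Gamma_0(X)$ and $x,w\in\B_\rho$ satisfy
\[
s_h(x)\le\rho,\qquad h(w)<\infty,\qquad h\ge h(w)-\eps\ \text{ on }\B_L .
\]
Then there are $x_0=x,x_1,\dots,x_N\in\B_L$ with $s_h(x_i)\le r_i$ such that, for all $y\in\B_\Lambda$:
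\begin{enumerate}[label=(\roman*)]
\item $C(x_0,\dots,x_N;y)\le h(x)-h(w)+4\eps$.
\item If $g\in\Gamma_0(X)$, and $x_i'\in\B(x_i,\delta)$ satisfy $s_g(x_i')\le r_i+\delta$ for $0\le i\le N$, then
\[
g(x_0')\le g(y)+h(x)-h(w)+5\eps .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\theta\in[1/2,1)$ with $4\rho^2(1-\theta)\le\eps/3$. Put $r_i:=\rho\theta^i$ and $\kappa:=(1+\theta)/2$. Choose $N$ so large that $4\rho^2\kappa^N\le\eps/3$ and $r_N(\rho+\Lambda)\le\eps/3$. Finally, set
\[
L:=\Lambda+1+\frac{4\rho^2+1}{r_N},\qquad \delta:=\frac{\eps}{6L(N+1)} .
\]
Starting from $x_0=x$, apply Lemma~\ref{L:Ek}(i) repeatedly with $D=\B_L$. We obtain $x_1,\dots,x_N\in\B_L$ with
\begin{equation}\label{step}
h(x_i)+r_i\|x_i-x_{i-1}\|\le h(x_{i-1}),\qquad h(x_i)\le h+r_i\|\cdot-x_i\|\ \text{ on }\B_L .
\end{equation}
The second inequality also holds for $i=0$. The rest of the proof has three claims.

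\medskip
\textbf{Claim 1:} \textit{The numbers $t_i:=r_i\|x_i-w\|$ satisfy $t_i\le4\rho^2\kappa^i+\eps$.}

Put $V_i:=h(x_i)-h(w)+t_i$. The second inequality of \eqref{step}, evaluated at $w$, gives $V_i\le2t_i$. In particular $V_0\le4\rho^2$. By the triangle inequality and the first inequality of \eqref{step},
\begin{align*}
V_i&\le h(x_i)+r_i\|x_i-x_{i-1}\|-h(w)+\theta t_{i-1}\\
&\le V_{i-1}-(1-\theta)t_{i-1}\le\kappa V_{i-1}.
\end{align*}
Thus $V_i\le4\rho^2\kappa^i$. The claim follows because $h(x_i)-h(w)\ge-\eps$.

\medskip
\textbf{Claim 2:} \textit{We have $s_h(x_i)\le r_i$, and (i) holds.}

Claim 1 gives $\|x_i\|\le\rho+(4\rho^2+1)/r_N<L$. So $x_i$ is interior to $\B_L$, and $s_h(x_i)\le r_i$. Next, $h(x)-h(w)\le t_0\le2\rho^2$ and $\theta^{-1}-1\le2(1-\theta)\le1$. Summing the first inequality of \eqref{step},
\begin{align*}
\sum_{i=1}^N r_{i-1}\|x_i-x_{i-1}\|&\le\theta^{-1}\bigl(h(x)-h(w)+\eps\bigr)\\
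&\le h(x)-h(w)+\eps/3+2\eps .
\end{align*}
For $y\in\B_\Lambda$, Claim 1 also gives
\[
r_N\|x_N-y\|\le t_N+r_N(\rho+\Lambda)\le\eps+2\eps/3 .
\]
Adding the two estimates proves (i).

\medskip
\textbf{Claim 3:} \textit{Statement (ii) holds.}

Apply \eqref{cost} to the points $x_i'$ and the numbers $r_i+\delta$. Each of the $N+1$ terms of the original cost has the form $r\ell$ with $r\le L$ and $\ell\le2L$. It is replaced by a term not exceeding $(r+\delta)(\ell+2\delta)\le r\ell+6L\delta$. The total increase is at most $\eps$.
\end{proof}

Since the chains are finite, they can be followed by recovery sequences. This gives the half of Theorem~\ref{T:finite} that holds in every Banach space. For constant sequences it is the comparison principle of \cite{PSV21,TZ23}.

\begin{proposition}\label{P:upper}
Let $f,f_n\in\Gamma_0(X)$ with $\inf f>-\infty$ and $\els s_{f_n}\le s_f$.
\begin{enumerate}[label=(\roman*)]
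\item If $s_f(x)<\infty$, $u_n\to x$ and $\limsup_n s_{f_n}(u_n)<\infty$, then for every $\Lambda>0$,
\[
\limsup_n\Bigl(f_n(u_n)-\inf_{\B_\Lambda}f_n\Bigr)\le f(x)-\inf f .
\]
\item If $\inf(\els f_n)\le\inf f$, then $\els f_n\le f$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix $\eps\in(0,1]$ and $w$ with $f(w)\le\inf f+\eps$. Take $\rho$ larger than $1$, $\|x\|$, $\|w\|$, $s_f(x)$ and $\limsup_n s_{f_n}(u_n)$. Enlarging $\Lambda$ only strengthens the assertion, so assume $\Lambda\ge\rho$. Let $x_0,\dots,x_N$ be the chain of Lemma~\ref{L:chain} for $h=f$. For $i\ge1$, the hypothesis gives $x_{i,n}\to x_i$ with $\limsup_n s_{f_n}(x_{i,n})\le r_i$. Put $x_{0,n}:=u_n$. For large $n$, Lemma~\ref{L:chain}(ii) applies to $g=f_n$ and $x_i'=x_{i,n}$. It yields
\[
f_n(u_n)\le\inf_{\B_\Lambda}f_n+f(x)-\inf f+5\eps .
\]

(ii) Suppose first that $s_f(x)<\infty$. Choose $u_n$ as in (i), which is possible by hypothesis. Given $\eps>0$, there is a convergent, hence bounded, sequence $y_n$ with $\limsup_n f_n(y_n)\le\inf f+\eps$. By (i), $\limsup_n f_n(u_n)\le f(x)+\eps$. Thus $\els f_n(x)\le f(x)$.

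By Lemma~\ref{L:Ek}(ii), any $x\in\dom f$ is a limit of points $\bar x$ with $s_f(\bar x)<\infty$ and $f(\bar x)\le f(x)$. The lower semicontinuity of $\els f_n$ completes the proof.
\end{proof}

The following choices will be used twice.

\begin{remark}\label{R:setup}
Assume the hypotheses of Proposition~\ref{P:upper}. Fix $a$ with $s_f(a)<\infty$, and $a_n\to a$ with $\limsup_n s_{f_n}(a_n)\le s_f(a)$. Subtracting constants from the $f_n$, we may arrange that
\begin{equation}\label{anchor}
f_n(a_n)=f(a)\quad\text{for large }n .
\end{equation}
By \eqref{slope} at $a_n$, the $f_n$ are then uniformly bounded below on each bounded set.

Given $\eps\in(0,1/2]$, Lemma~\ref{L:Ek}(ii) provides $w$ with $s_f(w)<\infty$ and $f(w)\le\inf f+\eps$. Take $w_n\to w$ with $\limsup_n s_{f_n}(w_n)\le s_f(w)$. By Proposition~\ref{P:upper}(i), for every $L>0$,
\begin{equation}\label{almost}
f_n\ge f_n(w_n)-2\eps\quad\text{on }\B_L\text{ for large }n .
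\end{equation}
\end{remark}

\section{Proof of Theorem \ref{T:dual}}\label{S:pdual}

The implication $(b)\Rightarrow(c)$ is immediate.

\subsection{Proof of $(a)\Rightarrow(b)$}

Condition \eqref{N2} is part of (a). Suppose that $x_n\to x$ and $s_{f_n}(x_n)\le r$ along a subsequence. For $y\in\dom f$, take $y_n\to y$ with $f_n(y_n)\to f(y)$. Passing to the limit in
\[
f_n(x_n)\le f_n(y_n)+r\|x_n-y_n\|
\]
gives \eqref{slope}, so $s_f(x)\le r$. Hence $s_f\le\eli s_{f_n}$. The same argument in $X^*$ gives $s_{f^*}\le\eli s_{f_n^*}$.

For the upper limits, let $\eps>0$ and consider a pair $(x,x^*)$ with
\begin{equation}\label{gap}
f(x)+f^*(x^*)-\inner{x^*}{x}<\eps^2 .
\end{equation}
By (a), there are $x_n\to x$ and $x_n^*\to x^*$ that satisfy \eqref{gap} with $f_n$ in place of $f$, for large $n$. Lemma~\ref{L:BR} then gives $(u_n,u_n^*)\in\partial f_n$ with $u_n\in\B(x,2\eps)$ and $u_n^*\in\B(x^*,2\eps)$. Consequently, for large $n$,
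\begin{equation}\label{twobounds}
\inf_{\B(x,2\eps)}s_{f_n}\le\|x^*\|+2\eps,\qquad \inf_{\B(x^*,2\eps)}s_{f_n^*}\le\|x\|+2\eps .
\end{equation}

If $s_f(x)<\infty$, take $x^*\in\partial f(x)$ of least norm. Then \eqref{gap} holds for all $\eps>0$, so \eqref{twobounds} and \eqref{balls} give $\els s_{f_n}(x)\le s_f(x)$.

If $s_{f^*}(x^*)<r<\infty$, Lemma~\ref{L:trunc} gives, for each $\eps>0$, a point $x\in\B_r$ satisfying \eqref{gap}. Hence $\els s_{f_n^*}(x^*)\le r$, again by \eqref{twobounds} and \eqref{balls}. \qed

\subsection{Proof of $(c)\Rightarrow(a)$}

We have $\inf f^*=-f(0)>-\infty$. So Proposition~\ref{P:upper}(ii) applies both in $X$ and in $X^*$, and gives
\[
\els f_n\le f,\qquad \els f_n^*\le f^* .
\]
Each of these upper bounds yields the lower bound on the other side, as in \cite[Lemma~8.1]{CPS25}. Let $x_n\to x$ and $x^*\in\dom f^*$. Choose $x_n^*\to x^*$ with $\limsup_n f_n^*(x_n^*)\le f^*(x^*)$. By the Fenchel--Young inequality,
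\[
\liminf_n f_n(x_n)\ge\liminf_n\bigl(\inner{x_n^*}{x_n}-f_n^*(x_n^*)\bigr)\ge\inner{x^*}{x}-f^*(x^*).
\]
Taking the supremum over $x^*$ gives $\eli f_n\ge f$. Exchanging the roles of $x$ and $x^*$ gives $\eli f_n^*\ge f^*$. \qed

\subsection{Proof of Corollary \ref{C:centered}}

Replace each $h\in\{f,f_n\}$ by $h(a+\cdot)-a^*$. This affects neither slice convergence nor \eqref{NC}, and reduces the statement to $(a,a^*)=(0,0)$. The distance functions are then the slopes. Moreover, $\inf f=f(0)$ and $\inf f^*=f^*(0)=-f(0)$.

If \eqref{NC} holds, then $f_n^*(a_n^*)=\inner{a_n^*}{a_n}-f_n(a_n)\to-f(0)$, so \eqref{N2} holds. Conversely, slice convergence gives $x_n\to0$ and $x_n^*\to0$ with $f_n(x_n)+f_n^*(x_n^*)\to0$. Lemmas~\ref{L:BR} and~\ref{L:rec} then give \eqref{NC}. Now apply Theorem~\ref{T:dual}. \qed

\section{Proof of Theorem \ref{T:AW}}\label{S:pAW}

\subsection{From functions to slopes}

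This direction does not use $\inf f>-\infty$. It also follows from known results on subdifferentials \cite{Pen93,BT94}; we give a direct proof.

\begin{lemma}\label{L:easy}
Let $f,f_n\in\Gamma_0(X)$. If $f_n$ Attouch--Wets converges to $f$, then $s_{f_n}$ Attouch--Wets converges to $s_f$.
\end{lemma}

\begin{proof}
Fix $\rho\ge1$ and $\eta\in(0,1)$, and put $\delta:=\eta^2/(5\rho)$. There is $M\ge\rho+2$ such that, for large $n$, each of $f$ and $f_n$ is at least $-M$ on $\B_{\rho+2}$ and at most $M$ somewhere in $\B_M$. For $f$ this is clear, and it passes to $f_n$ by the two relations defining the convergence. Put $M':=M+\rho(\rho+M)+1$. Take $n$ so large that also $f_n\preceq_{\delta,M'}f$ and $f\preceq_{\delta,M'}f_n$. Let $(h,g)$ be either $(f,f_n)$ or $(f_n,f)$.

Suppose that $x\in\B_\rho$ and $s_h(x)\le r\le\rho$. By \eqref{slope}, $|h(x)|\le M'-1$. So there is $z\in\B(x,\delta)$ with $g(z)\le h(x)+\delta$. Lemma~\ref{L:Ek}(i), applied to $g$ on $\B(z,1)$ with parameter $r+\eta$, gives a point $x'$ with
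\[
g(x')+(r+\eta)\|x'-z\|\le g(z).
\]
Since $x'\in\B_{\rho+2}$ and $|g(x')|\le M'$, there is $y\in\B(x',\delta)$ with $h(y)\le g(x')+\delta$. Therefore
\[
g(z)\le h(y)+r\|y-x\|+\delta\le g(x')+r\|x'-z\|+4\rho\delta .
\]
The last two displays give $\|x'-z\|\le4\rho\delta/\eta=4\eta/5$. Thus $x'$ is interior to $\B(z,1)$, so $s_g(x')\le r+\eta$. Also $\|x'-x\|\le\eta$. This proves $s_g\preceq_{\eta,\rho}s_h$.
\end{proof}

\subsection{From slopes to functions}

Assume that $s_{f_n}$ Attouch--Wets converges to $s_f$. Then $\els s_{f_n}\le s_f$, and we subtract constants as in Remark~\ref{R:setup}.

\medskip
\textbf{Claim 1:} \textit{Given $\rho>0$ and $\eps\in(0,1/2]$, there is $\delta>0$ such that, for large $n$,
\[
|f_n(x')-f(x)|\le20\eps
\]
whenever $x,x'\in\B_\rho$, $\|x-x'\|\le\delta$, $s_f(x)\le\rho$ and $s_{f_n}(x')\le\rho$.}

Take $w$ and $w_n$ as in Remark~\ref{R:setup}. We may enlarge $\rho$ so that it exceeds $1$, $\|a\|$, $\|w\|$ and $s_f(a)$. Let $L$ and $\delta$ be given by Lemma~\ref{L:chain} for the parameters $(\rho,\rho,2\eps)$. For large $n$ we have $w_n\in\B_\rho$, inequality \eqref{almost} holds, and
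\[
s_{f_n}\preceq_{\delta,L}s_f,\qquad s_f\preceq_{\delta,L}s_{f_n}.
\]

Apply Lemma~\ref{L:chain} to $h=f$ and the points $x,w$. Put $x_0':=x'$. The first relation above supplies $x_1',\dots,x_N'$ as required in part (ii) for $g=f_n$. With $y=w_n$ we obtain
\[
f_n(x')-f_n(w_n)\le f(x)-f(w)+10\eps .
\]
The constants of the lemma do not depend on $h$. By \eqref{almost}, we may therefore also apply it to $h=f_n$ and the points $x',w_n$. The second relation, with $g=f$ and $y=w$, gives
\[
f(x)-f(w)\le f_n(x')-f_n(w_n)+10\eps .
\]
Thus $|f_n(x')-f(x)-d_n|\le10\eps$, where $d_n:=f_n(w_n)-f(w)$. For large $n$ we may take $(x,x')=(a,a_n)$, and then \eqref{anchor} gives $|d_n|\le10\eps$. The claim follows.

\medskip
\textbf{Claim 2:} \textit{The sequence $f_n$ Attouch--Wets converges to $f$.}

Fix $\rho\ge1$ and $\eta\in(0,1)$. By Remark~\ref{R:setup}, there is $M>0$ such that $f$ and all $f_n$ are at least $-M$ on $\B_{\rho+1}$. Put $\rho':=\rho+2+2(\rho+M)/\eta$. Let $\delta\le\eta/2$ be given by Claim 1 for $\rho'$ and $\eps=\eta/20$. Take $n$ so large that Claim 1 applies and that $s_{f_n}\preceq_{\delta,\rho'}s_f$ and $s_f\preceq_{\delta,\rho'}s_{f_n}$.

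Let $(h,g)$ be either $(f,f_n)$ or $(f_n,f)$, and suppose that $x\in\B_\rho$, $|t|\le\rho$ and $h(x)\le t$. Lemma~\ref{L:Ek}(ii) gives $\bar x\in\B(x,\eta/2)$ with $h(\bar x)\le t$ and $s_h(\bar x)\le2(\rho+M)/\eta$. Hence there is $x'\in\B(\bar x,\delta)$ with $s_g(x')\le\rho'$. By Claim 1, $g(x')\le t+\eta$. Since $\|x'-x\|\le\eta$, we have shown $g\preceq_{\eta,\rho}h$.

\medskip
Claim 2 and Lemma~\ref{L:easy} prove the first assertion of the theorem.

\subsection{The normalization conditions}

Assume (a). The slopes converge by Lemma~\ref{L:easy}, and \eqref{INF} is clear. Fix $(a,a^*)\in\partial f$ and apply Lemma~\ref{L:easy} to $f_n-a^*$. It gives $(a_n,a_n^*)\in\partial f_n$ converging to $(a,a^*)$, and Lemma~\ref{L:rec} gives \eqref{NC}. So (b) and (c) hold.

Conversely, assume (b) or (c). We already know that $g_n:=f_n-c_n$ Attouch--Wets converges to $f$ for some $c_n$. It remains to see that $c_n\to0$.

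Under (b), Lemma~\ref{L:rec} gives $g_n(a_n)\to f(a)$, so $c_n\to0$. Under (c), recovery sequences for $g_n$ show that
\[
\inf f=\inf(\eli f_n)\le\inf f+\liminf_n c_n ,
\]
so $\liminf_n c_n\ge0$. Every convergent sequence $(x_n)$ satisfies $\liminf_n g_n(x_n)\ge\inf f$. Hence
\[
\inf f=\inf(\els f_n)\ge\inf f+\limsup_n c_n ,
\]
so $\limsup_n c_n\le0$. \qed

\section{Proof of Theorem \ref{T:Mosco}}\label{S:pMosco}

We use the weak lower semicontinuity of the cost, in the spirit of the lower bounds of Sandier and Serfaty for gradient flows \cite{SS04}. Subtract constants as in Remark~\ref{R:setup}. Fix $\eps\in(0,1/2]$ and the corresponding $w$ and $w_n$.

\medskip
\textbf{Claim 1:} \textit{If, along a subsequence, $u_n\rightharpoonup u$ and $s_{f_n}(u_n)$ is bounded, then along that subsequence}
\[
f(u)-f(w)\le\liminf_n\bigl(f_n(u_n)-f_n(w_n)\bigr)+8\eps .
\]

Pass to a further subsequence realizing the lower limit. Take $\rho\ge1$ bounding $\|u_n\|$, $\|w_n\|$ and $s_{f_n}(u_n)$. By \eqref{almost}, Lemma~\ref{L:chain} with parameters $(\rho,\rho,2\eps)$ applies to $h=f_n$ for large $n$. It gives chains $x_{0,n}=u_n,x_{1,n},\dots,x_{N,n}$ in $\B_L$ with $s_{f_n}(x_{i,n})\le r_i$ and
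\[
C(x_{0,n},\dots,x_{N,n};w)\le f_n(u_n)-f_n(w_n)+8\eps .
\]
Here $N$, $L$ and the $r_i$ do not depend on $n$. By reflexivity we may assume $x_{i,n}\rightharpoonup x_i$ for each $i$, with $x_0=u$. Mosco convergence of the slopes gives $s_f(x_i)\le r_i$. The cost is convex and continuous, hence weakly lower semicontinuous. The claim now follows from \eqref{cost}.

\medskip
\textbf{Claim 2:} \textit{We have $\els f_n\le f$.}

Claim 1 with $u_n=a_n$, together with \eqref{anchor}, gives
\[
\limsup_n f_n(w_n)\le f(w)+8\eps\le\inf f+9\eps .
\]
Since $\eps$ is arbitrary, Proposition~\ref{P:upper}(ii) applies.

\medskip
\textbf{Claim 3:} \textit{If $u_n\rightharpoonup u$, then $f(u)\le\liminf_n f_n(u_n)$.}

Proposition~\ref{P:upper}(i), applied to $a_n\to a$, gives $\liminf_n f_n(w_n)\ge\inf f\ge f(w)-\eps$. So Claim 1 gives $f(u)\le\liminf_n f_n(u_n)+9\eps$ along any subsequence with bounded slopes. As $\eps$ is arbitrary, the desired inequality holds along such subsequences.

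In general, we may assume that $f_n(u_n)\to t<\infty$ along a subsequence. Fix $\eta\in(0,1)$. The $f_n$ are uniformly bounded below on bounded sets. So Lemma~\ref{L:Ek}(ii) gives $\bar u_n\in\B(u_n,\eta)$ with $f_n(\bar u_n)\le f_n(u_n)$ and with $s_{f_n}(\bar u_n)$ bounded. A subsequence of $(\bar u_n)$ converges weakly to some $u_\eta\in\B(u,\eta)$, and the first case gives $f(u_\eta)\le t$. Letting $\eta\to0$, we obtain $f(u)\le t$. \qed

\section{Proof of Theorem \ref{T:K}}\label{S:pK}

Let $X_K$ be the linear span of $K$, normed by the gauge $\|\cdot\|_K$. It is a Banach space with unit ball $K$. Let $h$ be continuous and convex on $X$, and let $x\in X$. By the chain rule for subdifferentials, the slope of $h(x+\cdot)$ as a function on $X_K$ is $s_h^K(x+\cdot)$.

The $f_n$ are locally equi-Lipschitz. So, for the sequence $f_n-c_n$ and a finite limit, $\Gamma$-convergence, pointwise convergence and uniform convergence on compact sets are the same.

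\medskip
\textbf{Claim:} \textit{If $f_n-c_n$ converges pointwise, along a subsequence, to a continuous convex function $g$, then $s_g^K=\elim s_{f_n}^K$ along that subsequence.}

Slopes ignore constants, so assume $c_n=0$. Fix $x\in X$. Bounded subsets of $X_K$ are relatively compact in $X$. Hence $f_n(x+\cdot)\to g(x+\cdot)$ uniformly on them, and so in the Attouch--Wets sense on $X_K$. By Lemma~\ref{L:easy}, there are $k_n\to0$ in $X_K$ with $\limsup_n s_{f_n}^K(x+k_n)\le s_g^K(x)$. (This upper bound also follows from \cite[Corollary~5.8]{CPS25}.)

For the lower bound, suppose that $x_n\to x$ and $s_{f_n}^K(x_n)\le r$ for infinitely many $n$. For those $n$ and all $k\in X_K$,
\[
f_n(x_n)\le f_n(x_n+k)+r\|k\|_K .
\]
In the limit, $g(x)\le g(x+k)+r\|k\|_K$, that is, $s_g^K(x)\le r$. The claim is proved, and with it the ``if'' part of the theorem.

\medskip
Now assume $s_f^K=\elim s_{f_n}^K$. Since $X$ is separable, every subsequence of $(f_n)$ has a further subsequence converging pointwise to a continuous convex function $g$. By the Claim, $s_g^K=s_f^K$. Proposition~\ref{P:upper}(i), applied on $X_K$ to the constant sequence $g$, gives
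\[
g-\inf_{X_K}g\le f-\inf_{X_K}f\qquad\text{on }X_K .
\]
In particular $g$ is bounded below on $X_K$, so the roles of $f$ and $g$ can be exchanged. Thus $g-f$ is constant on $X_K$, and by density on $X$. Since the first subsequence was arbitrary, $f_n-f_n(0)\to f-f(0)$ pointwise. It remains to take $c_n:=f_n(0)-f(0)$. \qed

\end{document}
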